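\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{cons}[theorem]{Construction}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ly}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tT}{\tilde T}
\newcommand{\tD}{\tilde D}
\newcommand{\tV}{\tilde V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title[Height of a Lyndon tree]{Limit law and mean of the height of a Lyndon tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{68R15, 60C05, 60J80, 68Q25}
\keywords{random word, Lyndon word, standard factorization, height, branching random walk}

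\begin{abstract}
Repeated standard factorization turns a Lyndon word into a binary tree. For every $q\ge2$, we prove that the tree of a uniform Lyndon word of length $n$ on $q$ letters has mean height
$$\Delta\log n-\beta\log\log n+O(1),$$
with explicit constants. The constant $\beta$ is zero for two letters and positive for all larger alphabets. The centered height has uniformly exponential tails, and the height is asymptotically distributed as the integer part of a randomly shifted Gumbel variable. The previous result, due to Mercier and Chassaing, gives the first order in probability for two letters.
\end{abstract}

\maketitle

\section{Introduction}

Fix $q\ge2$ and order the words on $\{0,1,\dots,q-1\}$ lexicographically. A nonempty word is a \emph{Lyndon word} if all its proper suffixes are larger than it. If we cut a Lyndon word of length at least two just before its smallest proper suffix, we obtain two Lyndon words: this is the \emph{standard factorization}. Repeating the operation down to single letters produces the \emph{Lyndon tree}, which prescribes the brackets of the corresponding basis element of the free Lie algebra \cite{CFL,Lothaire}. We write $H(\ell)$ for the height of the tree of $\ell$, a letter having height $0$. Let $H_n$ be the height for a uniform Lyndon word of length $n$.

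The first split of this tree was studied by Bassino, Cl\'ement and Nicaud \cite{BCN}, who computed its mean, and by Marchand and Zohoorian Azad \cite{MZ}, who found its limit law; see \cite{CZ} for non-uniform letters. The motivation given in \cite{MZ} is the average height, as a measure of the complexity of building the basis. For $q=2$, Mercier and Chassaing \cite{MC,Mercier} proved that $H_n/\log n$ converges in probability to a constant $5.092\ldots$, defined through large deviations of Eulerian numbers. To our knowledge, neither the constant for $q\ge3$ nor any finer term was known. We determine the asymptotic law and the mean of $H_n$ for every alphabet.

For $z>1$, let $\alpha(z)>1$ be the unique solution of
$$\frac{1-q^{-\alpha}}{\alpha}+q^{-\alpha}=\frac1z,$$
and let $z_q$ be the point of $(1,q]$ at which $(\alpha(z)+z-1)/\log z$ is minimal. Put
$$\gamma=\log z_q,\qquad s=\alpha(z_q)+z_q-1,\qquad \Delta=\frac s\gamma,\qquad
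\beta=\begin{cases}0&\text{if }q=2,\\ \dfrac3{2\gamma}&\text{if }q\ge3,\end{cases}$$
and $m(t)=\Delta t-\beta\log t$, $m_n=m(\log n)$.

\begin{theorem}\label{main}
For every $q\ge2$ there is a random variable $\Xi\in(0,\infty)$ such that
\begin{equation}\label{law}
\lim_{n\to\infty}\ \sup_{h\in\Z}\Big|\P(H_n<h)-\E\exp\big(-\Xi\,e^{-\gamma(h-m_n)}\big)\Big|=0 .
\end{equation}
There are $c,C>0$ such that, for all $n\ge3$ and $y\ge0$,
\begin{equation}\label{tails}
\P(|H_n-m_n|>y)\le Ce^{-cy}.
\end{equation}
Consequently, there are continuous $1$-periodic functions $Q_1,Q_2$ such that
$$\E H_n=\Delta\log n-\beta\log\log n+Q_1(m_n)+o(1),\qquad \operatorname{Var}H_n=Q_2(m_n)+o(1).$$
\end{theorem}

\noindent\textbf{Remark.} We have $\Xi=c_*ZW^{-s}$, where $c_*>0$ is a constant and $Z,W$ are the limits defined in Lemma~\ref{mart}. For $q=2$ the minimum is at the endpoint $z_2=2$. Thus $\Delta=(1+\alpha)/\log2=5.0924\ldots$, where $\alpha>2$ solves $(\alpha-1)2^{1-\alpha}=\alpha-2$, in agreement with \cite{MC}. For $q\ge3$ the minimum is interior; for instance $\Delta\approx4.586$ and $\beta\approx1.81$ when $q=3$. Replacing $q^{-\alpha}$ by $0$ gives the constants of the random binary search tree, for which the corresponding results are due to Reed \cite{Reed}, Drmota \cite{Drmota} and Corre \cite{Corre}.

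\medskip
We first let the length vary, which Section~\ref{circular} shows to be harmless. In Section~\ref{levels}, the Lyndon words are arranged along a half-line according to their \emph{level}; a typical word of length $n$ has level close to $\log n$. At high levels, factorization is well approximated by a two-dimensional branching random walk (Section~\ref{brw}). This walk is a form of the Yule process picture used in \cite{MC}.

At bounded levels the approximation fails, and we count words directly (Section~\ref{low}). Those of height $h$ have total weight about $q^{-h}$, which explains the constraint $z\le q$. Section~\ref{tail} derives a perturbed renewal equation for the tail of the height. There are then two cases:
\begin{itemize}
\item For $q=2$ the constraint is active. The tail is governed by a single long run of the letter $1$, and the renewal theorem applies (Section~\ref{two}).
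\item For $q\ge3$ the equation is critical. We compare its solution at two symmetric points, which cancels the leading term and leaves the factor $t^{-3/2}$ responsible for $\beta$ (Section~\ref{three}).
\end{itemize}
Section~\ref{limit} returns to a fixed length.

The form of the answer is familiar from branching processes \cite{Bramson,LS,Aidekon}, and a similar disappearance of the logarithmic correction occurs in \cite{BG}. Section~\ref{three} borrows two ideas from the study of the Fisher--KPP equation: the comparison with an absorbing boundary \cite{HNRR}, and the treatment of the nonlinear term as a source whose integrals carry the asymptotics \cite{BBD}.

Throughout, $\lambda=\log q$. The letters $c,C$ denote positive constants that may depend on $q$ and on the parameters fixed in the current statement.

\section{Circular words and Lyndon trees}\label{circular}

We use the following classical facts \cite{Lothaire}. Lyndon words are primitive. If $\ell<\ell'$ are Lyndon words, so is $\ell\ell'$. Every word is uniquely a non-increasing product of Lyndon words. The last term of this product is the smallest suffix, and every Lyndon factor of the word lies inside a single term.

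A primitive word has exactly one Lyndon rotation, and a proportion $1-O(q^{-n/2})$ of the words of length $n$ are primitive. We may therefore study $H_n$ on a circle of $n$ independent uniform letters. Label each gap between two letters by the rotation that starts there. By a theorem of Hohlweg and Reutenauer \cite{HR}, the Lyndon tree is obtained by opening the circle at the smallest gap and recursively splitting each piece at its smallest inner gap. (The suffixes of a Lyndon word are ordered like its rotations.) Hence the depth of a letter is the number of successive minima met when scanning the gaps from that letter to the left, plus the same number to the right, the global minimum not being counted.

Let $M_k$ denote the number of occurrences of $0^k$.

\begin{lemma}[Runs of zeros]\label{runs}
Put $\mu=nq^{-k}$. A uniform word of length $n$ avoids $0^k$ with probability at most $2^{-\lfloor\mu/4\rfloor}$. On a uniform circle of length $n\ge2k$, we have $\E M_k=\mu$, $\operatorname{Var}M_k\le3\mu$, and $\P(M_k>y)\le Ce^{-cy}$ for $y\ge C\mu$.
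\end{lemma}

\begin{proof}
The waiting time for $0^k$ has mean at most $2q^k$. Apply Markov's inequality to disjoint pieces of length $4q^k$ to get the first claim. Two occurrences at distance $d<k$ have joint probability $q^{-k-d}$, which gives the variance. In an infinite word, each spacing between consecutive occurrences exceeds $q^k/2$ with conditional probability at least $1/4$. At most $2\mu$ such spacings fit into $n$ letters, so the last claim is a binomial estimate for a linear word. Two rotations of the circle show all its occurrences.
\end{proof}

\begin{lemma}[Change of length]\label{stab}
Fix a small $\varepsilon>0$. Uniformly for $n\le n'\le e^\varepsilon n$, the total variation distance between $H_n$ and $H_{n'}$ is at most $C\varepsilon^{1/3}+o(1)$, where $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Form two circles from the first $n$ and the first $n'$ letters of one random sequence. Let $r=\lceil3\log_qn\rceil$. With probability $1-O(1/n)$, the factors of length $r$ of each circle are distinct, so we may truncate the labels to $r$ letters. The first $n-r$ gaps then have the same labels in both circles. Call the other $O(\varepsilon n)$ gaps exceptional.

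Put $\delta=\varepsilon^{1/3}$ and choose $q^k$ of order $\delta^2n$. With probability $1-O(\delta)$, no exceptional label begins with $0^k$, while such a label occurs both among the first and among the last $\delta n$ common gaps. A letter between these two zones then has the same successive minima, hence the same depth, in both circles. By rotation invariance, each circle has a deepest letter between the zones with probability $1-O(\delta)$.
\end{proof}

\section{Levels and children of a Lyndon word}\label{levels}

Let $\Ly$ be the set of Lyndon words other than $0$. For a finite or infinite word $\bw$, let $0.\bw$ be the number with this expansion in base $q$.

\begin{defi}[Weight and level]
The weight of a finite word is $p(\bw)=q^{-|\bw|}$, and its level is $\tau(\bw)=-\log0.\bw$. For $\ell\in\Ly$, put
$I_\ell=(-\log0.\ell\ell\ell\cdots,\ \tau(\ell)]$.
\end{defi}

The last letter of $\ell\in\Ly$ is not $0$. Therefore
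\begin{equation}\label{length}
p(\ell)\le e^{-\tau(\ell)},\qquad |I_\ell|=-\log(1-p(\ell))=p(\ell)\big(1+O(p(\ell))\big).
\end{equation}
Up to the logarithm, the $I_\ell$ are the Lyndon intervals known in the study of maps with a hole; see for instance \cite{BK}.

\begin{lemma}[Lyndon intervals]\label{intervals}
The $I_\ell$ are disjoint, and larger words have lower levels. If $\ell_1\le\dots\le\ell_k$ belong to $\Ly$, then $\tau(\ell_k\cdots\ell_1)\in I_{\ell_k}$. Almost every $t>0$ belongs to $I_{L(t)}$, where $L(t)$ is the longest Lyndon prefix of the expansion of $e^{-t}$.
\end{lemma}

\begin{proof}
If $\ell<\ell'$, then $\ell^j\ell'$ is a Lyndon word, so $\ell^j<\ell'$ for every $j$. Thus $0.\ell\ell\cdots\le0.\ell'$, which is the first claim. The second follows by induction on $k$. Almost every expansion contains arbitrarily long runs of zeros, and so has a longest Lyndon prefix $\ell\ne0$. This is the first term in the factorization of all its long prefixes. By the second claim, $t$ is in the closure of $I_\ell$.
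\end{proof}

\begin{defi}[Children]
Delete the first letter of a Lyndon word $\ell$, and write the Lyndon factorization of the rest as $\ell_k\cdots\ell_1$, with $\ell_1\le\dots\le\ell_k$. We call $\ell_j$ the $j$-th child of $\ell$. The descendants of $\ell$ are $\ell$ itself, its children, their children, and so on.
\end{defi}

Successive standard factorizations remove $\ell_1,\ell_2,\dots$ from the right of $\ell$. So, if $|\ell|\ge2$,
\begin{equation}\label{rec}
H(\ell)=\max_{j\le k}\big(j+H(\ell_j)\big).
\end{equation}

\begin{exam}
The word $001101$ has children $\ell_1=01$ and $\ell_2=011$. Its height is $\max(1+1,2+2)=4$.
\end{exam}

If $\tau(\ell)>\lambda$, the deleted letter is $0$ and $\tau(\ell)\in\lambda+I_{\ell_k}$. In all cases, $0\le\tau(\ell)-\tau(\ell_j)\le\lambda$. By induction, exactly one descendant begins at each position of $\ell$, namely the longest Lyndon factor beginning there. It follows that
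\begin{equation}\label{count}
M_k(\ell)=\#\{\text{descendants of $\ell$ of level larger than }k\lambda\},
\end{equation}
where descendants are counted with multiplicity.

\section{Comparison with a branching random walk}\label{brw}

\begin{cons}
Let $\Gamma_1<\Gamma_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$. Put $N=1+\#\{j:\Gamma_j<\lambda\}$ and $T_j=\min(\Gamma_j,\lambda)$ for $j\le N$. Start with one particle at $(0,0)$. Each particle has children whose displacements form an independent copy of $(T_j,j)_{j\le N}$. We write $(T_v,D_v)$ for the position of the particle $v$ and $|v|$ for its generation, and we put $V_v=sT_v-\gamma D_v$.
\end{cons}

The first coordinate stands for the loss of level and the second for the depth. Under $dt\otimes\P$, on the event $N=k$, the points $t_j=t-T_j$ have the distribution
\begin{equation}\label{density}
q^{-1}\one_{\{t_k<\dots<t_1<t_k+\lambda\}}\,dt_1\cdots dt_k .
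\end{equation}
Summing over $j<N$ and $j=N$ separately, we find, with $\alpha=\sigma+1-z$,
$$\Phi(\sigma,z):=\E\sum_{j\le N}z^je^{-\sigma T_j}=z\Big(\frac{1-q^{-\alpha}}\alpha+q^{-\alpha}\Big)=z\,\E e^{-(\alpha-1)T_1}.$$
In particular $\Phi(s,e^\gamma)=1$. We may thus define a random pair $(\tT,\tD)$ by
$$\E\,\Psi(\tT,\tD)=\E\sum_{j\le N}e^{\gamma j-sT_j}\Psi(T_j,j).$$
Put $\tV=s\tT-\gamma\tD$, and let $(\tT_n,\tD_n,\tV_n)$ be the random walk with these steps, started at the origin. The steps have all exponential moments, and $\tV\le s\lambda$. The law of $\tT$ has an atom of mass $\rho\in(0,1)$ at $\lambda$ and a density on $(0,\lambda)$.

\begin{lemma}[The two regimes]\label{regimes}
If $q=2$, then $z_q=2$ and $\E\tV>0$. If $q\ge3$, then $z_q\le e<q$ and $\E\tV=0$.
\end{lemma}

\begin{proof}
For this proof, let $\gamma=\log z$ vary. The function $\gamma=-\log\E e^{-(\alpha-1)T_1}$ is increasing and concave in $\alpha$. So $\alpha$ is convex in $\gamma$, with value $1$ at $0$, and $s=\alpha+e^\gamma-1$ is strictly convex. The function $\gamma s'-s$ is then strictly increasing. It equals $-1$ at $0$, and it is at least $(\gamma-1)e^\gamma$ because $\gamma\alpha'\ge\alpha-1$. Hence $s/\gamma$ decreases up to a point $\gamma^*\le1$ and increases afterwards. Differentiating $\Phi(s,e^\gamma)=1$ gives $\E\tV=(s-\gamma s')\E\tT$. This settles $q\ge3$.

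For $q=2$, the value $\alpha=3$ gives $z=12/5$, $s=22/5$ and $s/\gamma<5.03$. The value $\alpha=5/2$ gives $z<2$, so at $z=2$ we have $s/\gamma>3.5/\log2>5.04$. Thus $\gamma^*>\log 2$.
\end{proof}

From now on, $\kappa=0$ if $q=2$ and $\kappa=1$ if $q\ge3$. Let $\mathcal N(r)=\#\{v:T_v<r\}$.

\begin{lemma}[Martingale limits]\label{mart}
There are random variables $Z,W\in(0,\infty)$ such that almost surely, for every real $y$,
$$\min_{|v|=i}V_v\to\infty,\qquad\sum_{|v|=i}(y+V_v)^\kappa e^{-V_v}\to Z,\qquad e^{-r}\mathcal N(r)\to W$$
as $i,r\to\infty$.
\end{lemma}

\begin{proof}
The process never dies out, and $\sum_{|v|=1}(1+V_v^2)e^{-V_v}$ has all moments. Under these conditions, the martingale $\sum_{|v|=i}e^{-V_v}$ has a positive limit if $\E\tV>0$ and tends to zero if $\E\tV=0$ \cite{Biggins,Lyons}. In the latter case, $\sum_{|v|=i}V_ve^{-V_v}$ has a positive finite limit (\cite{BiK}, see also \cite[Section 1]{Aidekon}). The minimum tends to infinity because $\E e^{-\theta\tV}<1$ for small $\theta>0$ in the first case, and because the martingale tends to zero in the second.

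Along a line of last children, the other children appear as a Poisson process of rate one. Hence the $T_v$ of the root and of the particles that are not last children are the birth times of a Yule process $\mathcal Y$. Now $\mathcal N(r)=\sum_{i\ge0}\mathcal Y(r-i\lambda)$, and $e^{-r}\mathcal Y(r)$ has an exponentially distributed limit.
\end{proof}

A \emph{family} is a sequence $F=(\ell_1\le\dots\le\ell_k)$ in $\Ly$, of size $k=k(F)\ge1$. Put $\bw_F=0\ell_k\cdots\ell_1$. We give $F$ a true weight and an approximate weight:
\begin{align*}
a(F)&=p(\bw_F)\one_{\{\bw_F\in\Ly\}},\\
a'(F)&=\int_\lambda^\infty\P\big(N=k,\ L(t-T_j)=\ell_j\text{ for all }j\big)\,dt .
\end{align*}
The values of $t$ that contribute to this integral lie in $\lambda+I_{\ell_k}$, as does $\tau(\bw_F)$. They are therefore within $O(e^{-t})$ of $\tau(\bw_F)$.

\begin{lemma}[Weights of families]\label{fam}
Fix $A>1$. If $\tau=\tau(\ell)$ is large enough, then for every $\ell'\in\Ly$,
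$$\sum_{F\ni\ell}A^k(a+a')\le Cp(\ell),\qquad \sum_{F\ni\ell,\ell'}A^k(a+a')\le Cp(\ell)p(\ell'),$$
$$\sum_{F\ni\ell}A^k|a-a'|\le Ce^{-\tau}p(\ell).$$
In the second sum, $\ell$ and $\ell'$ occur at distinct indices.
\end{lemma}

\begin{proof}
Both weights are at most $\prod_j|I_{\ell_j}|$, by \eqref{density}. Both vanish unless $\tau(\ell_1)-\tau(\ell_k)\le\lambda+|I_{\ell_1}|$. So only words with level within $\lambda+1$ of $\tau$ occur. Their intervals $I$ have lengths $O(e^{-\tau})$ and bounded total length, and thus $\prod_I(1-2A|I|)^{-1}\le C$. A family is a multiset. Consequently, the sum of $(2A)^k\prod_j|I_{\ell_j}|$ over the families containing up to three prescribed entries is at most $C$ times the product of the weights of these entries. This proves the first two bounds.

Call $F$ regular if its entries are distinct and $\sup I_{\ell_1}\le\lambda+\inf I_{\ell_k}$. In that case $\tau(\bw_F)>\tau(\ell_1)$. So $\bw_F$ is smaller than its smallest proper suffix $\ell_1$, and is a Lyndon word. Therefore $a=q^{-1}\prod p(\ell_j)$ and $a'=q^{-1}\prod|I_{\ell_j}|$, and \eqref{length} gives $|a-a'|\le Cke^{-\tau}\prod|I_{\ell_j}|$.

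An irregular family with $a+a'>0$ has two entries whose levels differ by $0$ or by $\lambda+O(e^{-\tau})$. Given one of them, the possible values of the other have total weight $O(e^{-\tau})$. Prescribe these two entries together with $\ell$, which may be one of them, and sum. The total is $O(e^{-\tau}p(\ell))$.
\end{proof}

Here is a consequence for the parents of a given word $\ell$ of large level $\tau$. Suppose that $|\Psi(t,j)|+|\partial_t\Psi(t,j)|\le BA^j$ for $|t-\tau|\le\lambda+1$. Replacing $a$ by $a'$, we obtain
\begin{equation}\label{parents}
\sum_j\ \sum_{\ell':\ \ell'_j=\ell}p(\ell')\Psi(\tau(\ell'),j)=p(\ell)\Big(\E\sum_{j\le N}\Psi(\tau+T_j,j)+O(Be^{-\tau})\Big),
\end{equation}
where $\ell'_j$ is the $j$-th child of $\ell'$.

\section{Tall words of bounded level}\label{low}

\begin{lemma}[Counting tall words]\label{tall}
Fix $t_0>0$.

(i) If $1<z<q$, then $\sum_{\tau(\ell)\le t_0}p(\ell)z^{H(\ell)}<\infty$.

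(ii) If $q=2$, the measures $2^h\sum_{H(\ell)\ge h}p(\ell)\delta_{\tau(\ell)}$ have bounded mass on $[0,t_0]$, and converge vaguely on $\R$ as $h\to\infty$.
\end{lemma}

\begin{proof}
The words of level at most $t_0$ avoid $0^k$ for some fixed $k$. By Lemma~\ref{runs}, those of length $n$ have total weight at most $Ce^{-\delta n}$, for some $\delta>0$.

Let $\ell$ have length $n$ and height $h$. Write
$$\ell=\bu_i\cdots\bu_1\,\mathbf c\,\bv_1\cdots\bv_{h-i},$$
where $\mathbf c$ is a deepest letter and the other pieces are the subtrees hanging from its branch. Group equal consecutive pieces into powers. We claim that, for every integer $R\ge1$, there are at most $2n/R+C_R$ powers.

At most $n/R$ pieces are longer than $R$, so it suffices to bound the number of changes between consecutive pieces of length at most $R$. The $\bv_j$ form the Lyndon factorization of the suffix following $\mathbf c$. They are non-increasing, so there are at most $C_R$ such changes on the right.

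On the left, let $\bw_j$ be the suffix of $\ell$ starting at $\bu_j$, and $\bw_0$ the suffix starting at $\mathbf c$. If $\bx$ is the sibling of $\bu_j$, then $\bu_j\bx<\bx$, and hence $\bw_j<\bw_{j-1}$. So the prefix of length $2R$ of $\bw_j$ changes at most $C_R$ times. Suppose that $\bw_{j-1},\bw_j,\bw_{j+1}$ have the same prefix $\by$ of length $2R$, and that $|\bu_j|,|\bu_{j+1}|\le R$. Then both $\bu_j\bu_{j+1}$ and $\bu_{j+1}\bu_j$ are prefixes of $\by$. The two primitive words commute, so they are equal. This proves the claim.

A product of $M$ powers is specified by the exponents, the lengths of the roots, and the letters of the roots. There are at most $\binom nM^2$ choices for the first two. The exponents add up to $h+1$, so the roots have at most $n-h+M$ letters in total. Given $\varepsilon>0$, take $R$ large: the words of length $n$ and height $h$ then have weight at most $C_\varepsilon e^{\varepsilon n}q^{-h}$. A weighted geometric mean of this bound and of $Ce^{-\delta n}$ proves (i).

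Now let $q=2$. No $\bv_j$ equals $0$ and no $\bu_j$ equals $1$. At most $k$ of the $\bu_j$ equal $0$, since each of them lengthens the initial run of zeros in the decreasing sequence $(\bw_j)$. The $\bv_j$ equal to $1$ are consecutive. Delete them and mark their place. We are left with a marked word of length $n'$, made of $d+1$ pieces. All but $k+1$ of these have length at least two, and they form at most $2n'/R+C_R$ powers. By the same count, such marked words have total weight at most
$$\min\big(C_\varepsilon e^{\varepsilon n'}4^{-d},\ Cn'e^{-\delta n'}\big)\le C2^{-d}e^{-cn'}.$$
The deleted run has weight $2^{d-h}$, and $d\le n'$. Hence $2^h$ times the weight of the words of height $h$ and level at most $t_0$ is bounded. Moreover, the contribution of $n'>K$ tends to zero as $K\to\infty$, uniformly in $h$.

It remains to consider $\bx1^r\by$ as $r\to\infty$, for a fixed $\bx$ ending with $0$ and a fixed $\by$ that is empty or begins with $0$. For large $r$, the order of the suffixes beginning with $0$ does not depend on $r$, because the factor $01^{|\bx\by|+1}$ occurs only once. So the property of being a Lyndon word does not depend on $r$ either. When it holds, the tree is a fixed tree whose leaves are replaced by the trees of the blocks $01^i$, of height $i$. Thus $H(\bx1^r\by)-r$ is eventually constant, while the level converges. This proves convergence with $H(\ell)=h$ in place of $H(\ell)\ge h$. Summing over the heights gives (ii).
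\end{proof}

\begin{lemma}[Exponential bound]\label{expo}
Assume $1<z<q$ or $z=q=2$. If $\Phi(\sigma,z)<1$, then
$\sum_{H(\ell)\ge h}p(\ell)e^{-\sigma\tau(\ell)}\le Cz^{-h}$ for all $h\in\Z$.
\end{lemma}

\begin{proof}
Restrict the sum to $|\ell|\le n$, multiply it by $z^h$, and let $B_n<\infty$ be the supremum over $h$. The levels at most $t_0$ contribute at most $C(t_0)$, by Lemma~\ref{tall}. Every other word in the sum has, for some $j$, a $j$-th child of height at least $h-j$. Apply \eqref{parents} to this child, with $\Psi(t,i)=\one_{\{i=j\}}e^{-\sigma t}$ and $A=2q$, and sum over $j$. We get
$$B_n\le C(t_0)+\big(\Phi(\sigma,z)+Ce^{-t_0}\big)B_n .$$
For $t_0$ large, this bounds $B_n$ independently of $n$.
\end{proof}

\section{Tail of the height at a given level}\label{tail}

For $h\in\Z$, let $\chi(t,h)=\one_{\{H(L(t))\ge h\}}$ if $t>0$, and $\chi(t,h)=0$ if $t\le0$. Fix a smooth probability density $\varphi$ supported in $[0,1]$, and put
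$$u(t,h)=\int\varphi(t-r)\chi(r,h)\,dr,\qquad
u^*(t,h)=\sum_{j\ge0}4^{-j}\int_{t-\lambda-3}^{t+\lambda+3}\chi(r,h-j)\,dr .$$
We have $\int_{t_1}^{t_2}\chi(r,h)\,dr\le\int_{t_1}^{t_2+1}u(r,h)\,dr$ and $e^\gamma<3$. So the upper bounds obtained below for $u$ also hold for $u^*$ when $t\ge\lambda+4$. The next two sections prove the following estimate.

\begin{theorem}[Right tail]\label{right}
Write $y=\gamma(h-m(t))$. There are constants $c_\varphi,C>0$ with the following properties.

(i) For $t\ge1$ and $h\in\Z$, we have $u(t,h)\le C(1+y_+)^2e^{-y}$.

(ii) If $t\to\infty$ and $y\to y_0\ge1$, then
$\limsup|e^yu(t,h)-c_\varphi y_0^\kappa|\le Cy_0^{\kappa-1}$.
\end{theorem}

We use the notation
$$x=\gamma h-st,\qquad w=e^xu,\qquad w^*=e^xu^*,\qquad Pw(t,h)=\E\,w(t-\tT,h-\tD).$$
Note that $0\le w\le e^x$. Apply Lemma~\ref{expo} with $\sigma=s+1/2$ and $z=e^{\gamma\pm\theta}$, where $\theta=0$ if $q=2$, and $\theta>0$ is small if $q\ge3$. It gives
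\begin{equation}\label{crude}
w\le Cw^*\le Ce^{t/2-\theta|h|}.
\end{equation}

\begin{lemma}[Renewal equation]\label{renewal}
We have
\begin{equation}\label{nonlin}
u(t,h)=\int\varphi(t-r)\,\E\Big[1-\prod_{j\le N}\big(1-\chi(r-T_j,h-j)\big)\Big]dr+O\big(e^{-t}u^*(t,h)\big).
\end{equation}
Moreover $w=Pw+f$ with $f=b-\nu$, where $b$ and $\nu$ vanish for $t\le0$ and
\begin{equation}\label{source}
|b|\le Ce^{-t}w^*\le Ce^{-t/2-\theta|h|},\qquad 0\le\nu\le Ce^{-x}(w^*)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $t$, both sides of \eqref{nonlin} are $O(u^*)$. For large $t$, \eqref{length} and \eqref{rec} show that, up to $O(e^{-t}u^*)$,
$$u(t,h)=\sum_Fa(F)\,\varphi(t-\tau(\bw_F))\,\one_{\{H(\ell_j)\ge h-j\text{ for some }j\}} .$$
The integral in \eqref{nonlin} is the same sum with $a'$ in place of $a$, and with an error $O(e^{-t})$ in the factor $\varphi$. Only entries with level in $[t-\lambda-2,t+1]$ contribute. Fix $j$ and $\ell_j$. By Lemma~\ref{fam} with $A=4$, the sum of $|a-a'|+e^{-t}a'$ over the remaining choices is at most $C4^{-j}e^{-t}p(\ell_j)$. Summing over $j$ and over the $\ell_j$ of height at least $h-j$ proves \eqref{nonlin}.

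Write $\chi_j=\chi(r-T_j,h-j)$. If we replace the bracket by $\sum_j\chi_j$, the integral becomes $e^{-x}Pw$. Let $e^{-x}\nu$ be the amount by which it increases. The increase of the bracket lies between $0$ and $\sum_{i<j}\chi_i\chi_j$. By \eqref{density}, the pair $(r-T_i,r-T_j)$ has density at most $C(\lambda+1)^{k-2}/(k-2)!$ on the event $N=k$. The sum of these densities over $k\ge j$ is at most $C4^{-i-j}$. So $e^{-x}\nu\le C(u^*)^2$.
\end{proof}

Let $S_n=(t-\tT_n,h-\tD_n)$. The value of $x$ at $S_n$ is $x+\tV_n$. The function $w$ is bounded on $(-\infty,t]\times\Z$ and vanishes at negative levels. Hence, for every finite stopping time $J$,
\begin{equation}\label{duhamel}
w(t,h)=\E\,w(S_J)+\E\sum_{n<J}f(S_n)=\E\sum_{n\ge0}f(S_n).
\end{equation}
We also recall that the number of visits of $(\tT_n)$ to a unit interval has moments bounded uniformly in the interval.

\section{The case of two letters}\label{two}

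\begin{proof}[Proof of Theorem~\ref{right} for $q=2$]
Here $y=x$. From \eqref{source} and \eqref{duhamel} we get $w\le\E\sum|b(S_n)|\le C$, which is (i). It follows that $w^*\le C\min(1,e^x)$, and so $\nu\le Ce^{-|x|}$. Choose $\eta\in(0,1)$ with $\E e^{-\eta\tV}<1$. Then
$$\E\sum_n\nu(S_n)\le Ce^{-\eta x}.$$

By Lemma~\ref{tall}(ii) and \eqref{length}, $w(t,h)$ has a limit $w_\infty(t)$ as $h\to\infty$. The convergence is locally uniform, since $|\partial_tw|\le Cw^*$. Thus $b(t,h)$ converges locally uniformly to
$$b_\infty(t)=w_\infty(t)-\E w_\infty(t-\tT),$$
which is continuous and $O(e^{-t/2})$.

Let $t\to\infty$ with $x\ge0$. In $\E\sum b(S_n)$, the terms with $t-\tT_n>K$ contribute $O(e^{-K/2})$. If $0<t-\tT_n\le K$, then $n\ge(t-K)/\lambda$ and $\gamma(h-\tD_n)\ge\tV_n$, which tends to infinity almost surely. We may therefore replace $b$ by $b_\infty$. The key renewal theorem gives
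$$\E\sum_nb(S_n)\longrightarrow c_\varphi:=\frac1{\E\tT}\int_0^\infty b_\infty .$$
This proves (ii), except for the positivity of $c_\varphi$.

Consider
$$\Theta(t)=\int_0^\lambda w_\infty(t-r)\P(\tT>r)\,dr=\int_0^tb_\infty .$$
This function is bounded, and it is at least $\rho\int_{t-\lambda}^tw_\infty$. In particular $c_\varphi\ge0$. Put $\bar\Theta(t)=\sup_{r\ge t}\Theta(r)$. By \eqref{source}, $|b_\infty(t)|\le Ce^{-t}\bar\Theta(t-3)$. If $c_\varphi=0$, then $\Theta(t)=-\int_t^\infty b_\infty$, so $\bar\Theta(t)\le Ce^{-t}\bar\Theta(t-3)$. Thus $\bar\Theta$ decays faster than every exponential.

However, the word $0^k1^h$ has height $h+k-1$ and weight $2^{-k-h}$, and its level tends to $k\lambda$ as $h\to\infty$. Hence $\int_{k\lambda}^{k\lambda+1}w_\infty\ge2^{-k}e^{-s(k\lambda+1)}$ for all $k\ge1$, a contradiction.
\end{proof}

\section{The case of $q\ge3$ letters}\label{three}

Now $\E\tV=0$ and $y=x+\frac32\log t$. In this section, $\Lambda$ stands for a factor $C\log^C(2+t)$, which may change from line to line.

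We use three standard estimates. For $x,k\ge0$ and $n\ge1$,
\begin{align}
\P\big(\min_{i\le n}\tV_i\ge-x\big)&\le C(1+x)n^{-1/2},\label{ballot}\\
\P\big(\min_{i\le n}\tV_i\ge-x,\ x+\tV_n\in[k,k+1]\big)&\le C(1+x)(1+k)n^{-3/2}.\label{ballot2}
\end{align}
The same holds for $-\tV$; see \cite[Section 2]{Aidekon}. Also, since the step $(\tT,\tD)$ is not carried by a line, $(\tT_n,\tD_n)$ falls in any given unit square with probability at most $C/n$ \cite{Esseen}.

\begin{lemma}[First upper bound]\label{first}
For $t\ge1$, we have $w(t,h)\le\Lambda(1+x_+)t^{-3/2}$. For $t\ge0$,
\begin{equation}\label{fsmall}
\sum_h(1+x^2)|f(t,h)|\le\Lambda(1+t)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
For bounded $t$, use \eqref{crude}. For large $t$, let $J$ be the first $n$ with $x+\tV_n<-2\log t$. By \eqref{duhamel},
$$w(t,h)\le t^{-2}+\E\sum_{n<J}|b(S_n)|.$$
Split the sum according to the cell $[k,k+1)\times\{h'\}$ containing $S_n$. By \eqref{source}, the cells with $k+|h'|>\log^2t$ contribute $O(t^{-2})$. For the other cells, Hoeffding's inequality shows that the indices with $|n-t/\E\tT|>\sqrt t\log t$ contribute $O(t^{-2})$.

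Fix a remaining cell and a remaining index $n$, and divide the $n$ steps into thirds. Suppose that $n<J$ and that $S_n$ is in the cell. The partial sums of $\tV$ in the first third are then at least $-x_+-2\log t$. Those of the last third, taken in reverse order, are at most $C\log^2t$. Given these two thirds, the sum of the middle third must lie in a prescribed cell. By \eqref{ballot} and the concentration bound, the probability is at most $\Lambda(1+x_+)t^{-2}$. Summing over $n$ and over the cells proves the first claim.

Therefore $w^*\le\min(Ce^x,\Lambda(1+x_+)t^{-3/2})$. So $\nu\le\Lambda(1+x)^2e^{-x}t^{-3}$ for $x\ge0$, and $\nu\le\min(Ce^x,\Lambda t^{-3/2})$ for $x\le0$. This gives \eqref{fsmall}.
\end{proof}

\begin{lemma}[Green function]\label{green}
The measure $\sum_{n\ge0}\P((\tT_n,\tD_n)\in\cdot)$ is the sum of a measure $G_0$ with $G_0([t,\infty)\times\Z)\le Ce^{-ct}$ and a measure with a bounded density $g(t,h)$. Uniformly in $h$ and $t\ge1$,
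$$g(t,h)=t^{-1/2}F_0(x/\sqrt t)+t^{-1}F_1(x/\sqrt t)+O(t^{-3/2}).$$
Here $F_0(r)=F_0(0)e^{-r^2/2\sigma^2}$ for some $F_0(0),\sigma>0$, and $F_1$ is an odd Schwartz function.
\end{lemma}

\begin{proof}
Write $M(\zeta,\vartheta)=\E e^{-\zeta\tT+i\vartheta\tD}=M_a+M_c$, according to whether $\tT=\lambda$ or $\tT<\lambda$. Let $G_0$ count the paths with at most one step of the second kind. Those with $n$ steps have mass at most $\rho^n+n\rho^{n-1}$, which gives the bound on $G_0$. The other paths have transform
$$R=\frac{M_c^2}{(1-M_a)^2(1-M)},\qquad\operatorname{Re}\zeta>0 .$$
In a strip $-\delta\le\operatorname{Re}\zeta\le1$ with $\delta$ small, $|M_a|$ is bounded away from $1$, and integration by parts gives $M_c=O(1/|\zeta|)$. So $R=O(|\zeta|^{-2})$ at infinity. Fourier inversion provides the density
$$g(t,h)=\frac1{4\pi^2i}\int_{-\pi}^\pi\int_{\operatorname{Re}\zeta=1}R\,e^{\zeta t-i\vartheta h}\,d\zeta\,d\vartheta .$$

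On the event $\tD=1$, the law of $\tT$ has an absolutely continuous part. Hence the only zero of $1-M$ with $\operatorname{Re}\zeta\ge0$ and $|\vartheta|\le\pi$ is $(0,0)$. It is simple in $\zeta$, and it continues to an analytic curve
$$\zeta(\vartheta)=i\Delta\vartheta-\tfrac12\sigma_0^2\vartheta^2+c_3\vartheta^3+O(\vartheta^4),\qquad\sigma_0^2=\E(\tD-\Delta\tT)^2/\E\tT>0 .$$
Fix a small $\vartheta_0$. By compactness, we can move the inner contour to a line $\operatorname{Re}\zeta\le-c$, crossing only the pole $\zeta(\vartheta)$ if $|\vartheta|\le\vartheta_0$, and no pole otherwise. Thus
$$g(t,h)=\frac1{2\pi}\int_{-\vartheta_0}^{\vartheta_0}B(\vartheta)e^{t\zeta(\vartheta)-i\vartheta h}\,d\vartheta+O(e^{-ct}),$$
with $B$ analytic and $B(0)=1/\E\tT$. The integrand equals
$$e^{-i\vartheta x/\gamma-t\sigma_0^2\vartheta^2/2}\big(B(0)+B'(0)\vartheta+B(0)c_3t\vartheta^3\big)+O\big((\vartheta^2+t\vartheta^4+t^2\vartheta^6)e^{-ct\vartheta^2}\big).$$
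Extend the integral to $\R$. The constant term gives $F_0$, the two odd terms give $F_1$, and the remainder gives $O(t^{-3/2})$.
\end{proof}

\begin{lemma}[Reflection]\label{reflect}
There is a constant $c_\varphi\ge0$ such that, uniformly for $t\ge2$ and $x\ge0$,
$$t^{3/2}w(t,h)=c_\varphi\,x\,e^{-x^2/2\sigma^2t}+O(\Lambda).$$
\end{lemma}

\begin{proof}
By \eqref{duhamel}, \eqref{fsmall} and Lemma~\ref{green}, for every $h$,
\begin{equation}\label{conv}
w(t,h)=\int_0^{t-1}\sum_{h'}f(t',h')\,g(t-t',h-h')\,dt'+O(\Lambda t^{-3/2}).
\end{equation}
Write $x'=\gamma h'-st'$, $f_0(t')=\sum_{h'}f(t',h')$ and $f_1(t')=\sum_{h'}x'f(t',h')$. Both functions are integrable by \eqref{fsmall}.

Let $t\to\infty$ with $x$ bounded. The range $t'\ge t/2$ contributes $O(\Lambda/t)$ to \eqref{conv}. By dominated convergence, $\sqrt t\,w(t,h)\to F_0(0)\int f_0$. Lemma~\ref{first} now forces
$$\int_0^\infty f_0=0 .$$

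Given $x\ge0$, choose $h^-\in\Z$ with $\gamma h^--st=-x-\eta$ and $0\le\eta<\gamma$. Then $w(t,h^-)\le\Lambda t^{-3/2}$. Put $r=t-t'$. As $F_0$ is even and $F_1$ is odd, Taylor's formula gives
\begin{multline*}
g(r,h-h')-g(r,h^--h')\\
=r^{-1}\big[-(2x'+\eta)F_0'(x/\sqrt r)+2F_1(x/\sqrt r)\big]+O\big((1+x'^2)r^{-3/2}\big).
\end{multline*}
Subtract the two instances of \eqref{conv}. By \eqref{fsmall}, the remainder contributes $O(\Lambda t^{-3/2})$.

The other terms are bounded multiples of integrals $\int_0^{t-1}f_i(t')K(t-t')\,dt'$, where $K(r)=r^{-1}F(x/\sqrt r)$ and $F$ is an odd Schwartz function. Uniformly in $x$,
$$|K(r)|\le Cr^{-1},\qquad|K'(r)|\le Cr^{-2},\qquad\int_0^\infty|K|\le2\int_0^\infty\frac{|F(r)|}r\,dr<\infty .$$
Use the bound on $K'$ for $t'\le t/2$, and the other two bounds for $t'>t/2$. Each integral equals $K(t)\int_0^\infty f_i+O(\Lambda t^{-3/2})$. The terms with $f_0$ disappear, and we are left with
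$$w(t,h)=-2t^{-1}F_0'(x/\sqrt t)\int_0^\infty f_1+O(\Lambda t^{-3/2}).$$
This is the stated formula. The constant is nonnegative because $w$ is.
\end{proof}

\begin{lemma}[Positivity]\label{pos}
We have $c_\varphi>0$.
\end{lemma}

\begin{proof}
Suppose that $c_\varphi=0$. Then $w\le\min(e^x,\Lambda t^{-3/2})$ for all $x$. We claim that
\begin{equation}\label{vanish}
\sum_h(1+x_+)w(t,h)\to0\qquad(t\to\infty).
\end{equation}
The terms with $x\le t^{2/3}$ add up to $O(\Lambda t^{-1/6})$. For the others, use $w\le\E\sum|b(S_n)|$ and $|b|\le Ce^{-c|x|}\one_{\{t>0\}}$. The indices $n>Ct$ have an exponentially small contribution. For $n\le Ct$ and $x>t^{2/3}$, Chernoff's bound gives $\E e^{-c|x+\tV_n|}\le Ce^{-cx/\sqrt t}$. This proves \eqref{vanish}.

We now contradict \eqref{vanish} by following one word up through its parents. Put $K=s\lambda+1$ and $\psi(\tau,x)=x-(K+x)\tau^{-1/4}$. To a pair $(\ell,h)$ with $h\le H(\ell)$ and $\tau=\tau(\ell)>1$, we give the mass
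$$p(\ell)e^x\psi(\tau,x)_+,\qquad x=\gamma h-s\tau .$$
Call $(\ell',h+j)$ a successor of $(\ell,h)$ if $\ell'_j=\ell$ and $j$ is the only index $i$ with $i+H(\ell'_i)\ge h+j$. Each pair is a successor of at most one pair.

Let $(\ell,h)$ have positive mass, so that $x>0$, and let $\tau$ be large. Sum $p(\ell')e^{x'}\psi(\tau(\ell'),x')$ over all $(\ell',j)$ with $\ell'_j=\ell$, where $x'=\gamma(h+j)-s\tau(\ell')$. By \eqref{parents}, the result is
$$p(\ell)e^x\big[\E\psi(\tau+\tT,x-\tV)+O((1+x)e^{-\tau})\big].$$
Since $\E\tV=0$ and $\tV\le s\lambda$,
\begin{align*}
\E\psi(\tau+\tT,x-\tV)-\psi(\tau,x)&=\E\big[(K+x-\tV)\big(\tau^{-1/4}-(\tau+\tT)^{-1/4}\big)\big]\\
&\ge c(1+x)\tau^{-5/4}.
\end{align*}
A term that is not a successor comes from a family, of size $k$ say, with another entry of height at least $h-k$. Its absolute value is at most $C4^k(1+x)e^xp(\ell')$. By the second bound of Lemma~\ref{fam} with $A=32$, all such terms contribute at most
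$$Cp(\ell)e^x(1+x)u^*(\tau,h)\le Cp(\ell)e^x(1+x)\tau^{-4/3},$$
where we used Lemma~\ref{first}. The gain exceeds the losses. So, above some level, the successors of a pair have at least as much mass as the pair itself.

Start from a pair of positive mass above this level; $(0^k1^h,h)$ will do, for $k$ large and then $h$ large. Given a larger $t$, repeatedly replace every pair of level at most $t$ by its successors. All the pairs obtained are distinct, and the pairs of level at most $t$ have finite total mass by Lemma~\ref{tall}(i). Hence the mass that remains at these levels tends to zero. The pairs of level in $(t,t+\lambda]$ therefore have mass at least $c>0$, independently of $t$. But their mass is at most
$$C\int_{t-1}^{t+\lambda+1}\sum_h\big(1+(\gamma h-sr)_+\big)w(r,h)\,dr,$$
which contradicts \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{right} for $q\ge3$]
Note that $e^yu=t^{3/2}w$. Let $t$ be large and $0\le y\le Y:=t^{1/10}$. Put $y_n=y+\tV_n$. Let $J$ be the exit time of $(y_n)$ from $[0,Y]$, truncated at $\lfloor t^{1/4}\rfloor$. The walk exits within $CY^2$ steps with probability at least $1/2$, from any starting point. So truncation has probability $O(\exp(-ct^{1/20}))$, and its effect below is negligible.

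By \eqref{ballot2} and the strong Markov property, the mean number of visits to $[k,k+1]$ before $J$ is at most $C(1+k)^2$. Hence
\begin{equation}\label{visits}
\E\sum_{n<J}e^{-y_n/2}\le C .
\end{equation}
As $\tV$ has all exponential moments, this also gives $\E[|y_J|;\,y_J<0]\le C$. By optional stopping, $\E[y_J;\,y_J>Y]=y+O(1)$.

Up to time $J$, the level is $t-O(t^{1/4})$. If $y_J<0$, then $t^{3/2}w(S_J)\le1$. If $y_J>Y$, then $y_J\le Y+s\lambda$, and Lemma~\ref{reflect} gives $t^{3/2}w(S_J)=(c_\varphi+o(1))y_J$. The contribution of $b$ to \eqref{duhamel} is exponentially small. Therefore
\begin{equation}\label{ruin}
t^{3/2}w(t,h)=(c_\varphi+o(1))\,y+O(1)-t^{3/2}\,\E\sum_{n<J}\nu(S_n).
\end{equation}
Since $\nu\ge0$, this proves (i) for $0\le y\le Y$. For $y>Y$ use Lemma~\ref{first}, for $y<0$ use $u\le1$, and for bounded $t$ use \eqref{crude}.

By (i) and \eqref{source}, $t^{3/2}\nu(S_n)\le C(1+y_n)^4e^{-y_n}$ for $n<J$. By \eqref{visits}, the last term of \eqref{ruin} is bounded. This proves (ii).
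\end{proof}

\section{Limit distribution of the height}\label{limit}

Let $q\ge2$ be arbitrary again. In the next two lemmas, $t_n\to\infty$ and $h_n\in\Z$ satisfy $\gamma(h_n-m(t_n))\to y_0\in\R$. From any subsequence we can extract another along which, for every $j\in\Z$, the function $\chi(t_n+\cdot,h_n+j)$ has a weak-$*$ limit $\xi(\cdot,j)$ in $L^\infty(\R)$. Products of such functions in separate variables then converge weak-$*$ as well, since linear combinations of products are dense in $L^1(\R^k)$.

\begin{lemma}[Limit profiles]\label{profile}
There is $c_*>0$, depending only on $q$, such that for every such limit $\xi$ and almost every $t$, almost surely,
$$\lim_{i\to\infty}\prod_{|v|=i}\big(1-\xi(t-T_v,-D_v)\big)=\exp\big(-c_*e^{st-y_0}Z\big).$$
\end{lemma}

\begin{proof}
Put $y=y_0+\gamma j-st$ and $\bar w(t,j)=e^y\xi(t,j)$. By Lemma~\ref{mart}, it suffices to prove that $\bar w/y^\kappa\to c_*$ as $y\to\infty$, uniformly outside a null set.

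Theorem~\ref{right}(ii) gives $e^y(\varphi*\xi)\sim c_\varphi y^\kappa$ for every $\varphi$. Convolving with two densities in either order shows that $c_\varphi=c_*\int\varphi(r)e^{-sr}dr$, with $c_*>0$ independent of $\varphi$. It follows that the measures $y^{-\kappa}\bar w(t-r,j)\,dr$ converge vaguely to $c_*\,dr$ as $y\to\infty$. Also, the integrals of $\bar w$ over unit intervals are $O((1+y_+)^\kappa)$. Split $P=P_a+P_c$ according to whether $\tT=\lambda$ or not. The kernel of $P_c$ has density $e^{\gamma i-(s+1)r}r^{i-1}/(i-1)!$ at $(r,i)$, for $0<r<\lambda$. Consequently,
$$P_c\bar w\le C(1+y_+)^\kappa,\qquad P_c\bar w\sim(1-\rho)c_*y^\kappa\quad(y\to\infty).$$

By \eqref{density}, we can pass to the limit in \eqref{nonlin}. As $\varphi$ is arbitrary, we get almost everywhere
$$\xi(t,j)=\E\Big[1-\prod_{i\le N}\big(1-\xi(t-T_i,j-i)\big)\Big].$$
In particular $\bar w\le P_c\bar w+P_a\bar w$. The kernel $P_a$ has mass $\rho<1$ and increases $y$ by at most $s\lambda$. So $P_a^i\bar w\to0$ locally in $L^1$, and
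$$\bar w\le\sum_{i\ge0}P_a^iP_c\bar w\le C(1+y_+)^\kappa\quad\text{almost everywhere.}$$
Inserting this bound in the equation for $\xi$, we obtain, for $y\ge0$,
$$\bar w=P_c\bar w+P_a\bar w+O\big((1+y)^2e^{-y}\big).$$
Let $c^+$ and $c^-$ be the essential upper and lower limits of $\bar w/y^\kappa$. They are finite, and satisfy $c^+\le(1-\rho)c_*+\rho c^+$ and $c^-\ge(1-\rho)c_*+\rho c^-$. Both are thus equal to $c_*$.
\end{proof}

\begin{lemma}[Words of random level]\label{top}
Let $X$ have a density and be independent of the branching random walk. Put $\ell^{(n)}=L(t_n+X)$. Let $k_n$ be integers with $t_n-k_n\lambda\to r$. For every bounded function $G$ on $\Z$,
\begin{align*}
\E\big[G(M_{k_n}(\ell^{(n)}))\big]&\to\E\big[G(\mathcal N(X+r))\big],\\
\E\big[G(M_{k_n}(\ell^{(n)}));\,H(\ell^{(n)})<h_n\big]&\to\E\big[G(\mathcal N(X+r))\exp(-c_*e^{sX-y_0}Z)\big].
\end{align*}
\end{lemma}

\begin{proof}
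Fix $i\ge1$ and consider two labelled trees. The first consists of the first $i$ generations of descendants of $\ell^{(n)}$, with the words of generation $i$ as labels. The second consists of the first $i$ generations of the branching random walk, with labels $L(t_n+X-T_v)$ for $|v|=i$. We claim that their total variation distance tends to zero.

Suppose first that $i=1$ and that $X$ has a Lipschitz density $\phi$ with compact support. The probabilities of a family $F$ in the two models are $a(F)$ and $a'(F)$, each multiplied by $\phi(\tau(\bw_F)-t_n)+O(e^{-t_n})$. Summing Lemma~\ref{fam} over a bounded range of levels shows that the distance is $O(e^{-t_n})$.

The same conclusion, without a rate, holds for the children of several words $L(t_n+X_1),\dots,L(t_n+X_k)$ whenever $(X_1,\dots,X_k)$ has a fixed joint density. Indeed, both laws depend linearly and contractively on this density, and linear combinations of products of Lipschitz densities are dense in $L^1$. By \eqref{density} and induction, given the shape of the first $i$ generations, the vector $(X-T_v)_{|v|=i}$ has a joint density. The claim follows by induction on $i$.

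Couple the two trees. The level of a word is $\lambda+o(1)$ plus the level of its last child. So all the levels in the first $i$ generations agree with $t_n+X-T_v$ up to $o(1)$. By \eqref{count}, $M_{k_n}(\ell^{(n)})=\mathcal N(X+r)$ with probability tending to one as $n\to\infty$ and then $i\to\infty$. This gives the first limit.

By \eqref{rec}, the indicator of $H(\ell^{(n)})<h_n$ becomes
$$\prod_{|v|=i}\big(1-\chi(t_n+X-T_v,h_n-D_v)\big).$$
Given the shape, the number of particles in the first $i$ generations with $T_v<X+r$ is a function of $(X-T_v)_{|v|=i}$. Weak-$*$ convergence therefore lets us replace $\chi$ by $\xi$ in the joint expectation, along a subsequence. Now let $i\to\infty$ and apply Lemma~\ref{profile}. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In \eqref{tails} we may assume that $n$ and $y$ are large. Conditioning a circle to be primitive multiplies probabilities by at most $2$.

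\medskip
\noindent\emph{Upper tail.} We may assume $y\le n$. Fix a small $\varepsilon>0$, and choose $k$ with $\mu=nq^{-k}\in(\varepsilon y/q,\varepsilon y]$. By Lemma~\ref{runs}, outside an event of probability $Ce^{-cy}$, each half of the circle contains $0^k$ and $M_k\le y/2$.

Cut the circle before each occurrence of $0^k$. These gaps are the smallest ones, so the pieces are nodes of the Lyndon tree, of depth at most $M_k$. A piece other than $0$ has level in $(k\lambda,(k+1)\lambda]$, has length at most $n-k$, and is followed by $0^k$. A given word $\ell$ occurs in this way at most $\mu p(\ell)$ times on average. Hence
$$\P(H_n>m_n+y)\le Ce^{-cy}+2\mu\,u^*(k\lambda,\lceil m_n+y/2\rceil).$$
Since $m(k\lambda)\le m_n$, Theorem~\ref{right}(i) bounds the right side by $Ce^{-cy}$.

\medskip
\noindent\emph{Lower tail.} In an infinite random word, take the first occurrence of $0^k$ followed by a nonzero letter. The longest Lyndon factor starting there is $L(k\lambda+X)$, where $e^{-X}$ is uniform on $[1/q,1)$. This factor is determined once the next $0^{k+1}$ has been read, and both waiting times have mean $O(q^k)$. Apply Lemma~\ref{top} with $G=1$ and recall that $Z>0$. We find a constant $K$ such that, for every $k\ge1$, the first $Kq^k$ letters determine such a factor, of height at least $m(k\lambda)-K$, with probability at least $1/2$.

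On a primitive circle, this factor is a descendant of the Lyndon rotation. Using disjoint arcs, we get
$$\P(H_n<m(k\lambda)-K)\le2\cdot2^{-\lfloor nq^{-k}/K\rfloor}.$$
We may assume $y\le m_n$. Take $k=\lfloor(\log n-y/(2\Delta))/\lambda\rfloor$. Then $m(k\lambda)-K\ge m_n-y$ and $nq^{-k}\ge e^{y/(2\Delta)}$. This completes the proof of \eqref{tails}.

\medskip
\noindent\emph{Limit law.} Put $t_n=\log n$ and $\Xi=c_*ZW^{-s}$. By \eqref{tails}, it suffices to prove \eqref{law} along a subsequence on which $\gamma(h_n-m_n)\to y_0\in\R$ and $t_n$ converges modulo $\lambda$. We can then choose $k_n$ with $t_n-k_n\lambda\to r$, for arbitrarily large values of $r$. For $\varepsilon,\delta,K>0$, define
\begin{align*}
A_n&=\{t:\ n\le|L(t_n+t)|\le e^\varepsilon n\},\\
B_n&=\{t\in[-K,K]:\ e^{r-\delta}\le M_{k_n}(L(t_n+t))\le e^{r+\varepsilon+\delta}\},\\
E_n&=\{t:\ H(L(t_n+t))<h_n\}.
\end{align*}
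The intervals $I_\ell$ with $|\ell|=n'$ all have the same length, and their total length is $(1+o(1))/n'$. Writing $|\cdot|$ for Lebesgue measure, we get from Lemma~\ref{stab}
\begin{equation}\label{An}
|A_n|\to\varepsilon,\qquad|A_n\cap E_n|=\varepsilon\,\P(H_n<h_n)+O(\varepsilon^{4/3})+o(1).
\end{equation}
By the moment estimates of Lemma~\ref{runs}, a uniform Lyndon word of length $n'$ has level $\log n'+O(1)$ in probability, and $M_{k_n}/(n'q^{-k_n})$ is close to $1$ when $r$ is large. Thus $|A_n\setminus B_n|\to0$ when $n$, $r$ and $K$ tend to infinity, in this order.

Apply Lemma~\ref{top} with $X$ uniform on $[-K,K]$, and take limits in the same order. We have $e^{-r}\mathcal N(t+r)\to We^t$. The change of variable $t'=t+\log W$ gives
$$|B_n|\to\varepsilon+2\delta,\qquad|B_n\cap E_n|\to\int_{-\delta}^{\varepsilon+\delta}\E\exp(-\Xi e^{st'-y_0})\,dt' .$$
In particular $|B_n\setminus A_n|\to2\delta$. Let $\delta\to0$ and compare with \eqref{An}:
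$$\limsup_n\Big|\P(H_n<h_n)-\frac1\varepsilon\int_0^\varepsilon\E\exp(-\Xi e^{st'-y_0})\,dt'\Big|\le C\varepsilon^{1/3}.$$
Letting $\varepsilon\to0$ proves \eqref{law}.

\medskip
\noindent\emph{Moments.} Let $Y=(\mathcal G+\log\Xi)/\gamma$, where $\mathcal G$ is an independent standard Gumbel variable. The expectation in \eqref{law} equals $\P(\lfloor m_n+Y\rfloor<h)$. By \eqref{law} and \eqref{tails}, $Y$ has exponential tails, and every moment of $H_n-m_n$ differs from the corresponding moment of $\lfloor m_n+Y\rfloor-m_n$ by $o(1)$. We may thus take
$$Q_1(r)=\E\lfloor r+Y\rfloor-r,\qquad Q_2(r)=\operatorname{Var}\lfloor r+Y\rfloor .$$
These functions are $1$-periodic, and they are continuous because $Y$ has a density.
\end{proof}

\end{document}
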